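\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Discontinuous Solution of the $p(x)$-Laplace System with a Log-H\"older Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solutions of the scalar $p(x)$-Laplace equation are H\"older continuous whenever the exponent satisfies Zhikov's logarithmic condition. We show that this theorem does not extend to systems. In every sufficiently large dimension there is a log-H\"older exponent for which the $p(x)$-Dirichlet energy has a bounded minimizer, with values in the plane, that is discontinuous at one point and smooth elsewhere. The construction combines snowflake coordinates with homogenization.
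\end{abstract}

\section*{Introduction}

This paper concerns the continuity of vector-valued $p(x)$-harmonic maps. Let $B\subset\R^n$ be a ball centered at the origin, and let $p:B\to\R$ satisfy $1<\inf p\leq\sup p<\infty$. We consider weak solutions $u:B\to\R^N$, with $|\nabla u|^{p(x)}$ integrable, of the system
\begin{equation}\label{eq:system}
\dv\bigl(|\nabla u|^{p(x)-2}\nabla u\bigr)=0 .
\end{equation}
We assume that the exponent is \emph{log-H\"older continuous}: for some constant $C$,
\begin{equation}\label{eq:log}
|p(x)-p(x')|\leq\frac{C}{\log(1/|x-x'|)}\qquad\text{whenever }0<|x-x'|\leq\tfrac12 .
\end{equation}
This is the standard hypothesis of the subject. It makes smooth functions dense in the energy space \cite{DHHR}, so that the solutions of (\ref{eq:system}) are exactly the local minimizers of $\int|\nabla u|^{p(x)}/p(x)\,dx$.

Our result is that there is a number $p_*$ with the following property. Whenever $p_*\leq p_0<n$, there are a ball $B$ and an exponent $p$, which satisfies (\ref{eq:log}), equals $p_0$ at the origin and is smooth elsewhere, such that
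\begin{equation}\label{eq:main}
\text{(\ref{eq:system}) has a bounded weak solution }u:B\to\R^2\text{, smooth in }B\setminus\{0\}\text{, with no limit at }0 .
\end{equation}
An upper restriction on $p_0$ is needed, since for $p_0>n$ continuity follows from Morrey's embedding. The number $p_*$ that we obtain is large, and we make no claim about low dimensions or about exponents near $2$.

In 1997, V. Zhikov \cite{Zh} showed that (\ref{eq:log}) implies higher integrability of the gradient. For $N=1$, Yu. Alkhutov in 1997 \cite{Al} and X. Fan and D. Zhao in 1999 \cite{FZ} proved that (\ref{eq:log}) implies H\"older continuity. The continuity theorems for systems ask more of the exponent. K. Uhlenbeck's 1977 paper \cite{Uh} gives $C^{1,\alpha}$ regularity for constant $p\geq2$, and A. Coscia and G. Mingione obtained it in 1999 for H\"older continuous $p$ \cite{CM}. The 2005 estimates of E. Acerbi and G. Mingione \cite{AM} give H\"older continuity when the constant in (\ref{eq:log}) tends to zero with $|x-x'|$. (See \cite{Mi} for a survey.) As far as we know, it has been open whether (\ref{eq:log}) alone is enough when $N>1$. The classical singular examples for systems, starting with E. De Giorgi's in 1968 \cite{DG}, do not decide this. They rely on a coupling between the derivatives of different components, whereas in (\ref{eq:system}) all components solve the same scalar linear equation and obey the maximum principle.

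We treat (\ref{eq:system}) as a linear equation whose coefficient must be comparable to $|\nabla u|^{p_0-2}$. We first allow a matrix coefficient and look for $u=fe^{iy}$, where the circles parametrized by $y$ are snowflaked. Where these circles are long, $|\nabla u|$ is small and the medium is nearly an insulator. Nested insulating walls then keep $f$ close to $1$ on a set that reaches the origin. The coordinates we use are truncated versions of the parametrizations of Grushin spaces studied by W. Meyerson \cite{Me}, J.-M. Wu \cite{Wu}, and M. Romney and V. Vellis \cite{RV}. We construct them directly, using P. Assouad's lacunary curves \cite{As} and an extension of Beurling--Ahlfors type \cite{BA}. We then replace the matrix by an oscillating scalar. That scalar coefficients can approximate matrix ones is due to A. Marino and S. Spagnolo \cite{MS}. We need pointwise control of the gradient as well, and get it from J. Nash's rank-one decomposition \cite{Na} and the two-scale expansion \cite{BLP}. Apart from Nash's decomposition and the solvability of $\dv F=h$, the construction uses only classical linear elliptic theory \cite{GT}.

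\section{Proof of (\ref{eq:main})}

We write $a\approx b$, for functions or quadratic forms, if $C^{-1}b\leq a\leq Cb$. The positive constants $c$ and $C$ may change from line to line. We identify $\R^2$ with $\C$, put $S^1=\R/2\pi\Z$, and let $B^*$ denote a closed ball about the origin, of radius less than $1$, with its center removed. Two definitions will be convenient.

\begin{defn}
A smooth function or tensor on $B^*$ is \emph{tame} if it and each of its derivatives is $O(|x|^{-C})$, where $C$ may depend on the derivative.
\end{defn}

\begin{defn}
A smooth symmetric matrix field $A$ and a bounded smooth map $u:B^*\to\R^2$ form an \emph{admissible pair} if, on $B^*$,
\[
\dv(A\nabla u)=0,\qquad A\approx|\nabla u|^{p_0-2}I,\qquad c|x|^{-1/2}\leq|\nabla u|\leq C|x|^{-1}.
\]
\end{defn}

The coordinates come from two geometric lemmas. The first makes the circles near the core of a solid torus very long.

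\begin{lem}\label{lem:core}
There are an integer $m$, a number $D\geq7$, and a smooth family $\Psi_\eps$, $0<\eps\leq1$, of diffeomorphisms of $\R^m\times S^1=\{(w,y)\}$, equal to the identity for $|w|\geq1/4$, such that for $|w|\leq1$
\[
\Psi_\eps^*(dw^2+dy^2)\approx dw^2+(|w|+\eps)^{-2D}dy^2,\qquad|\eps\,\partial_\eps\Psi_\eps|\leq C .
\]
Each derivative of $\Psi_\eps$ in $(w,y,\eps)$ is $O(\eps^{-C})$.
\end{lem}

\begin{proof}
Let $M$ be a large integer, and put $q=1/M$ and $v_j=(2^Mq)^j$. Define $D$ by $2^Mq=q^{-D}$, so that $D\geq7$. Take $\R^m=\C^M\times\C^M\times\R$, and let $e$ be the unit vector of the last factor. Let $\iota_l$ be the inclusion of $\C^M$ as the first or second factor, according to the parity of $l$. With $\omega(y)=(e^{iy},e^{2iy},\dots,e^{2^{M-1}iy})$, consider the closed curves
\[
\gamma_j(y)=\Bigl(\sum_{l=1}^jq^l\,\iota_l\,\omega(2^{(l-1)M}y),\ y\Bigr),\qquad j\geq0 .
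\]
If $d$ is the distance from $y$ to $y'$ in $S^1$, then, with constants independent of $M$,
\begin{equation}\label{eq:curves}
|\gamma_j'|\approx v_j,\qquad|\gamma_j''|\leq Cv_j^2q^{-j},\qquad|\gamma_j(y)-\gamma_j(y')|\geq c\min(v_jd,\,q^j).
\end{equation}
The first two estimates hold because the last term dominates. The third is clear if $j=0$ or $d\geq1$. Otherwise take the largest integer $a\leq jM-1$ with $2^ad\leq2$. The frequency $2^a$ occurs in one complex coordinate of one term, say the $l$-th, and contributes at least $q^l2^ad/2$ to the difference. In the same coordinate the earlier terms contribute at most $2(2^Mq)^{-2}q^l2^ad$. The later terms contribute at most $4q^{l+2}$, and occur only if $2^ad>1$. Since either $2^ad>1$ or $a=jM-1$, this proves (\ref{eq:curves}). Consecutive terms lie in different factors, so the same argument gives (\ref{eq:curves}) for the curves $(1-t)\gamma_j+t\gamma_{j+1}$, $0\leq t\leq1$, with constants depending on $M$.

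The unit tangent $T$ of any of these curves $\gamma$ is orthogonal to $e$. Let $Q_T$ be the reflection exchanging $T$ and $e$, and put
\[
E[\gamma](w,y)=\gamma(y)+Q_{T(y)}Q_{\partial_y}w,\qquad E_j=E[\gamma_j].
\]
This is the normal exponential map of $\gamma$ in an orthonormal frame, and $E_0$ is the identity. By (\ref{eq:curves}) there is $c_0\leq1/4$, independent of $M$, such that with $r_j=c_0q^j$ the map $E_j$ embeds $\{|w|\leq4r_j\}$ and pulls the metric back to one comparable to $dw^2+v_j^2dy^2$.

Join $E_j$ to $E_{j+1}$ through embeddings of $\{|w|\leq2r_{j+1}\}$ in three stages. First shrink $w$ by a small factor depending only on $M$, then move $\gamma_j$ linearly to $\gamma_{j+1}$, and then undo the shrinking. Parametrize this path smoothly by $t\in[0,1]$, so that it is constant near both ends. The images stay within distance $2r_{j+1}+\sqrt M\,q^{j+1}<r_j/2$ of $\gamma_j$. Cut off the velocity field between $|w|=r_{j+1}$ and $|w|=2r_{j+1}$, and extend it by zero. Its flow $H_{j,t}$ is supported in $E_j(\{|w|<r_j\})$, and $H_{j,1}\circ E_j=E_{j+1}$ for $|w|\leq r_{j+1}$. After dilation by $q^{-j}$ the velocity field has bounds of all orders that are independent of $j$. In particular the $H_{j,t}$ are uniformly bi-Lipschitz.

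For $\eps=q^{j+t}$ set $\Psi_\eps=H_{j,t}\circ H_{j-1,1}\circ\dots\circ H_{0,1}$. By induction, $\Psi_\eps=H_{j,t}\circ E_j$ for $|w|\leq r_j$, and $\Psi_\eps=H_{l,1}\circ E_l$ for $r_{l+1}\leq|w|\leq r_l$ and $l<j$. Since $v_l=(q^l)^{-D}$, all the assertions follow.
\end{proof}

The second lemma does the same in codimension one, with a small exponent. It will produce the walls. Fix a smooth nondecreasing function $\eta$ with $\eta(t)=t$ for $t\leq1/8$, $\eta(t)=1$ for $t\geq1/4$, and $\eta(t)\geq t$ for $t\leq1$.

\begin{lem}\label{lem:wall}
There are $\beta\in(0,1/2]$ and a smooth family $F_{L,h}$, $L\geq1$, $h>0$, of diffeomorphisms of $\R\times S^1=\{(s,y)\}$, equal to the identity where $\sqrt{s^2+h^2}\geq1/3$, such that
\[
F_{L,h}^*(ds^2+L^2dy^2)\approx ds^2+L^2S^{-2\beta}dy^2,\qquad S=\eta\bigl(\sqrt{s^2+h^2}\bigr).
\]
The vectors $L\partial_LF_{L,h}$ and $h\partial_hF_{L,h}$ are bounded in the metric $ds^2+L^2dy^2$. Each derivative of $F_{L,h}$ in $(s,y,L,h)$ is $O((L+1/h)^C)$.
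\end{lem}

\begin{proof}
Fix a small $\alpha>0$ and define $\beta$ by $4^{\beta/(1+\beta)}=2/(1+\cos\alpha)$. Let $\alpha_j=\alpha\chi(4^{-j}L)$, where $\chi$ is a cutoff equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. We build a Koch curve $\gamma=\lim\gamma_j:\R\to\C$, starting from $\gamma_0(y)=Ly$. To pass from $\gamma_{j-1}$ to $\gamma_j$, keep the values on the grid $2\pi4^{1-j}\Z$, and multiply the derivative on the four quarters of each grid interval by
\[
\frac2{1+\cos\alpha_j}\,\bigl(1,\ e^{i\alpha_j},\ e^{-i\alpha_j},\ 1\bigr).
\]
Then $\gamma_j$ has constant speed $v_j\approx L\max(1,4^j/L)^{\beta/(1+\beta)}$, it turns by at most $2\alpha$ at each corner, and $|\gamma-\gamma_j|\leq C\alpha4^{-j}v_j$. In particular the periodic function $\gamma-Ly$ is $O(\alpha)$. Its derivatives $(L\partial_L)^l(\gamma-Ly)$ are bounded, because only the angles with $4^j\approx L$ vary with $L$, and over each segment of the following generation $\gamma$ is a similar copy of one fixed curve.

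For $0<a\leq1/L$ let $\Gamma(y,a)$ be the convolution of $\gamma$ with an even mollifier supported in $[-a,a]$. If $4^{-j-1}<a\leq4^{-j}$, then on $[y-a,y+a]$ the curve $\gamma$ is within $C\alpha av_j$ of an affine function of speed $v_j$. Hence
\[
|\Gamma_y|\approx L(La)^{-\beta/(1+\beta)},\qquad|\Gamma_a|+a|\Gamma_{yy}|+a|\Gamma_{ya}|\leq C\alpha|\Gamma_y| .
\]
For $|s|\leq1$ put
\[
a=S^{1+\beta}/L,\qquad b=sS^\beta/L,\qquad K(s,y)=\Gamma(y,a)+ib\,\Gamma_y(y,a).
\]
We have $|b|\leq a$, $b_s\approx S^\beta/L$, $|a_s|\leq Cb_s$ and $|\Gamma_y|\approx LS^{-\beta}$. Therefore
\[
K_y=\Gamma_y\,(1+O(\alpha)),\qquad K_s=b_s\Gamma_y\,(i+O(\alpha)),\qquad|b_s\Gamma_y|\approx1 .
\]
Where $S=1$, the map $K$ is within $O(\alpha)$ of $Ly+is$ in $C^1$, as a function of $(s,Ly)$. We interpolate between these two maps by a cutoff on $1/4\leq\sqrt{s^2+h^2}\leq1/3$, and set $F_{L,h}=(\operatorname{Im}K,\ L^{-1}\operatorname{Re}K)$.

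For small $\alpha$ this is a local diffeomorphism with the required metric. It is the identity outside a compact set, so it is a diffeomorphism. The operators $L\partial_L$ and $h\partial_h$ send $a$ and $b$ to $O(a)$, and $a|\Gamma_y|\leq C$. With the bounds on $\gamma-Ly$, the remaining estimates follow by differentiating the convolution.
\end{proof}

From now on $m$, $D$ and $\beta$ are fixed, and
\[
p_*=\max(m+2,\ 3+4/\beta)\leq p_0<n .
\]
The heart of the construction is the next theorem.

\begin{thm}\label{thm:matrix}
There is an admissible pair $(A,u)$ such that $A$ and $u$ are tame, $|u|\leq2$, and
\begin{equation}\label{eq:rank}
\det\bigl(\nabla u^a\cdot\nabla u^b\bigr)_{a,b=1,2}\geq c|x|^C .
\end{equation}
On every sphere about the origin in $B^*$, the component $u^1$ takes both values $1$ and $-1$.
\end{thm}

\begin{proof}
\emph{Step 1: coordinates.} Write $\tau=\log|x|$ and $x/|x|=(X,z,w')\in\R^{n-m-1}\times\C\times\R^{m-1}$, and put
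\[
w=(|z|-|X|,\,w'),\qquad\rho=|w|,\qquad y=\arg z,\qquad\Theta=X/|X| .
\]
Then $\rho^2=1-2|z||X|$, and $(\Theta,w,y)$ are coordinates on $\{\rho<1\}\subset S^{n-1}$. The group $O(2)$ acts on $z$. Choose an invariant metric on the sphere that equals $d\Theta^2+dw^2+dy^2$ for $\rho\leq1/2$ and is round near $\rho=1$, and let $g$ be its sum with $d\tau^2$. Until Step 5, gradients and divergences refer to $g$.

Let $\nu\leq1/(2D+2)$ be a small positive number, and set
\[
\eps=e^{\nu\tau},\qquad\bar\rho=\sqrt{\rho^2+\eps^2},\qquad\xi=\log(\eps\rho),\qquad\mu=\beta(p_0-3)\geq4,\qquad\kappa=4/\mu\leq1 .
\]
The radius of $B^*$ is chosen last, so $\eps$ is as small as we wish. The walls will lie at $\xi=j\in\Z$, that is, at $\rho=\rho_j:=e^j/\eps$. For $\rho\leq1/2$ define
\[
h_j=\rho_j^\kappa+(\eps^2/\rho_j)^\kappa,\qquad s_j=\sqrt{(\xi-j)^2+h_j^2},\qquad S=\prod_j\eta(s_j),\qquad\lambda=\bar\rho^{\,D}S^\beta ,
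\]
and put $\lambda=1$ elsewhere. At each point at most one $s_j$ is less than $1/3$. If one is, then $\eps^2<\rho_j<1/3$ and $\rho<e^{1/3}/3<1/2$. In particular $S=1$ near $w=0$. Since $h_j\geq\max(\rho_j,\eps)^\kappa$, we have
\begin{equation}\label{eq:lambda}
c|x|^{1/2}\leq c\bar\rho^{\,D+1}\leq\lambda\leq C .
\end{equation}

Let $\Phi_1$ act on $(w,y)$ by $\Psi_\eps$. Its $\tau$-derivative is bounded, so for $\rho\leq1/2$
\[
\Phi_1^*g\approx d\tau^2+d\Theta^2+dw^2+\bar\rho^{\,-2D}dy^2 .
\]
For $|\xi-j|\leq1/2$ this is comparable to
\[
d\tau^2+d\Theta^2+\rho_j^2\bigl(|d(w/\rho)|^2+d\xi^2+L_j^2dy^2\bigr),\qquad L_j=\rho_j^{-1}(\rho_j+\eps)^{-D}.
\]
Let $\Phi_2$ act on $(\xi-j,y)$ by $F_{L_j,h_j}$ where $s_j<1/3$, and be the identity elsewhere. The $\tau$-derivatives of $\log L_j$ and $\log h_j$ are bounded. By Lemma \ref{lem:wall}, the diffeomorphism $\Phi=\Phi_1\circ\Phi_2$ therefore satisfies
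\begin{equation}\label{eq:metric}
\Phi^*g\approx d\tau^2+d\Theta^2+dw^2+\lambda^{-2}dy^2\qquad\text{for }\rho\leq1/2 .
\end{equation}
It preserves $\tau$ and is the identity for $\rho\geq1/2$. Both $\Phi$ and $\Phi^{-1}$ are tame.

\emph{Step 2: the modulus near $w=0$.} We use the commuting vector fields
\[
\partial_\xi=w\cdot\nabla_w=\rho\,\partial_\rho,\qquad T=\partial_\tau-\nu\,w\cdot\nabla_w .
\]
They satisfy $T\xi=0$, $T\rho=-\nu\rho$, $T\rho_j=-\nu\rho_j$ and $|T\log h_j|\leq3\kappa\nu$. Let $\zeta$ be a cutoff supported in $(-1/8,1/8)$ and equal to $1$ on $[-1/16,1/16]$. Let $\chi_0$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define a staircase function by
\[
G=\sum_jb_jH_j,\qquad b_j=\rho_j^{2D}\chi_0(\rho_j/\eps),\qquad H_j=\frac1{Z_j}\int_{-\infty}^{\xi-j}\frac{\zeta(s)\,ds}{(s^2+h_j^2)^{\mu/2}},
\]
where $Z_j$ is the same integral taken over $\R$. For $\eps\leq\rho_j\leq1$ we have $h_j\approx\rho_j^\kappa$ and $Z_j\geq ch_j^{1-\mu}$.

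The function $G$ vanishes near $w=0$ and is nondecreasing in $\rho$. It satisfies $G+|TG|\leq C\rho^{2D}$, and $G\geq c\rho^{2D}$ when $\rho\geq20\eps$. The logarithmic derivative of the integrand with respect to $\log h_j$ lies in $[-\mu,0]$, so $|TH_j|\leq3\kappa\mu\nu H_j=12\nu H_j$. Since $-Tb_j\geq2D\nu b_j\geq14\nu b_j$, we obtain $-TG\geq2\nu G$.

For small $\rho$, the function $f=(1+\eps^{2D})(1-G)$ therefore satisfies
\begin{equation}\label{eq:f}
Tf\approx\bar\rho^{\,2D},\qquad0\leq-\partial_\rho f\leq C\bar\rho^{\,2D-2},\qquad|\nabla f|\leq C\lambda .
\end{equation}
The second estimate uses $\partial_\xi H_j\leq C/h_j$, and the third uses (\ref{eq:lambda}).

\emph{Step 3: the flux near $w=0$.} Put $W=e^{(n-p_0)\tau}\lambda^{p_0-3}$. We claim that for small $\rho$ there is a tame vector field $J$, in the variables $(\tau,w)$, such that
\begin{equation}\label{eq:J}
\dv J\approx W\lambda^2,\qquad J\cdot\nabla f\geq cW|\nabla f|^2,\qquad|J|\leq CW|\nabla f| .
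\end{equation}
We take $J=J_1+\delta J_2+J_3$ with $\delta>0$ small, and compute divergences from
\[
\dv(aT+b\,\partial_\xi)=\rho^{-m}\bigl(T(\rho^ma)+\partial_\xi(\rho^mb)\bigr).
\]

The first field is $J_1=W\lambda^2\,T$. Its divergence is $(n-p_0+O(\nu))W\lambda^2$. We fix $\nu$ so small that this is comparable to $W\lambda^2$.

The second field strengthens the flux along the walls. It is
\[
J_2=\rho^{-m}\bigl((\partial_\xi\psi)\,T-(T\psi)\,\partial_\xi\bigr),\qquad\psi=\rho^mW\bar\rho^{\,2D}\sum_j(\xi-j)\zeta(s_j),
\]
and it is divergence free. Where $s_j\leq1/8$ we have $S=s_j$ and
\[
\partial_\xi\log\bigl(\rho^mW\bar\rho^{\,2D}\bigr)=\mu(\xi-j)s_j^{-2}+O(1).
\]
It follows that, everywhere,
\[
(1-CS)\,W\bar\rho^{\,2D}\leq\rho^{-m}\partial_\xi\psi\leq CW\bar\rho^{\,2D},\qquad\rho^{-m}|T\psi|\leq CW\bar\rho^{\,2D}.
\]
Now $\lambda^2\geq\bar\rho^{\,2D}S$, because $2\beta\leq1$. So for small $\delta$, (\ref{eq:f}) gives
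\begin{equation}\label{eq:J12}
J_1+\delta J_2=aT+b\,\partial_\rho,\qquad a\approx W\,Tf,\qquad|b|\leq C\rho\,W\,Tf .
\end{equation}

The third field is the flux across the walls:
\[
J_3=-\rho^{-m}e^{(n-p_0)\tau}\sum_j\rho_j^{\,m-2+D(p_0-3)}\,\frac{b_j}{Z_j}\,\zeta(\xi-j)\,\partial_\xi .
\]
On the support of its $j$-th term, $\bar\rho\approx\rho\approx\rho_j$ and $S\approx s_j$. Hence $J_3=-b'\partial_\rho$ with $b'\approx W|\partial_\rho f|$. Its divergence vanishes unless some $\zeta'(\xi-j)$ is nonzero, and there $S\approx1$. Since $h_j^{\mu-1}\leq C\rho^{4-\kappa}\leq C\rho^3$,
\[
|\dv J_3|\leq C\rho\,W\lambda^2 .
\]
Together with (\ref{eq:J12}), this proves (\ref{eq:J}) for small $\rho$.

By (\ref{eq:J}), the tensor
\[
A_1=\frac{J\otimes J}{J\cdot\nabla f}+W\Bigl(I-\frac{\nabla f\otimes\nabla f}{|\nabla f|^2}\Bigr),
\]
which acts on the variables $(\tau,\Theta,w)$ only, is comparable to $WI$ in those variables, and $A_1\nabla f=J$. It is tame, because $|\nabla f|\geq c\eps^{2D}$.

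\emph{Step 4: extension to the whole sphere.} On $S^{n-1}$ let $f_0=|z|(\frac12+|X|^2)$. Away from $\{z=0\}$ this function has two critical sets. One is $\{w=0\}$, where it attains its maximum $1/\sqrt2$ and its Hessian in $w$ is negative definite. The other is the circle $\Sigma=\{|z|=1\}$, where its Hessian in $X$ is positive definite.

Choose $d_1<1/2$ so that $G\leq1/4$ and $Tf_0>0$ for $0<\rho\leq d_1$. Let $\chi_1(\rho)$ be a nonincreasing cutoff, equal to $1$ for $\rho\leq d_1/2$ and to $0$ for $\rho\geq d_1$. We define $f$ globally, and with it a smooth map $\hat u$, by
\[
f=(1+\eps^{2D})\bigl(\chi_1(1-G)+(1-\chi_1)f_0\bigr),\qquad\hat u=fe^{iy}.
\]
Near $\{z=0\}$, the map $\hat u$ is $z$ times a positive smooth function. Since $T\chi_1\geq0$ and $1-G>f_0$, we have $Tf\geq c\bar\rho^{\,2D}$ for $\rho\leq d_1$.

Choose $d_2\leq d_1/2$ so that (\ref{eq:f}) and (\ref{eq:J}) hold for $\rho\leq d_2$. There is $\theta>0$ such that $f\leq1-2\theta$ for $\rho\geq d_2$, and then $d_3>0$ such that $f\geq1-\theta$ for $\rho\leq2d_3$. On $\{\rho\geq d_3\}$ all derivatives of $\hat u$ are bounded uniformly in $\tau$, and $\lambda\approx1$. On this set consider
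\[
A_0=e^{(n-p_0)\tau}\Bigl(I+M\sum_l\nabla X_l\otimes\nabla X_l\Bigr),\qquad P=e^{-(n-p_0)\tau}f^{-1}\dv(A_0\nabla f).
\]
We have $P=|z|^{-2}+O(1)$. If $M$ is large, then also $P\geq c$ near $\Sigma$. Away from $\Sigma$ and $\{z=0\}$ we have $|\nabla f|\geq c$. Hence for large $\Lambda$ the tensor $A_2=e^{\Lambda f^2}A_0$ satisfies
\begin{equation}\label{eq:outer}
f^{-1}\dv(A_2\nabla f)\geq e^{(n-p_0)\tau}e^{\Lambda f^2}\bigl(P+2\Lambda|\nabla f|^2\bigr)\geq c\,e^{(n-p_0)\tau}|z|^{-2}.
\end{equation}

Let $\chi_2$ be smooth and nondecreasing, rising from $0$ to $1$ on $[1-2\theta,1-\theta]$, and let $\chi_3$ do the same on $[d_3,2d_3]$. For small $\delta'>0$ put
\[
A_3=\chi_2(f)A_1+\delta'\chi_3(\rho)A_2 .
\]
By $O(2)$-equivariance, $\dv(A_3\nabla\hat u)=V\hat u$ for a smooth, real, invariant function $V$. As $\partial_y^2\hat u=-\hat u$, the tame tensor $\hat A=A_3+V\,\partial_y\otimes\partial_y$ satisfies
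\[
\dv(\hat A\nabla\hat u)=0 .
\]
It has no entries that mix $y$ with the other variables, and
\[
\hat A(dy,dy)=f^{-1}\Bigl(\chi_2\dv J+\chi_2'\,J\cdot\nabla f+\delta'\dv(\chi_3A_2\nabla f)\Bigr).
\]
The first two terms are nonnegative. Where $\chi_3$ varies we have $\chi_2=1$, and the first term dominates the third if $\delta'$ is small. Using (\ref{eq:J}) and (\ref{eq:outer}), we conclude that $\hat A\approx e^{(n-p_0)\tau}I$ for $\rho\geq d_3$, and that for $\rho\leq1/2$
\begin{equation}\label{eq:Ahat}
\hat A\nabla v\cdot\nabla v\approx W\bigl(|\nabla_{\tau,\Theta,w}\,v|^2+\lambda^2|\partial_yv|^2\bigr)\qquad\text{for all }v .
\end{equation}

\emph{Step 5: return to the ball.} Put $u=\hat u\circ\Phi^{-1}$, and define $A$ by the change of variables
\[
\int A\nabla v\cdot\nabla v\,dx=\int\hat A\nabla(v\circ\Phi)\cdot\nabla(v\circ\Phi)\,d\mathrm{vol}_g .
\]
Then $A$ and $u$ are tame and $\dv(A\nabla u)=0$. The Euclidean metric is comparable to $e^{2\tau}g$. So (\ref{eq:metric}), (\ref{eq:f}) and (\ref{eq:Ahat}) give
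\[
|\nabla u|\approx\lambda/|x|,\qquad A\approx(\lambda/|x|)^{p_0-2}I,
\]
with $\lambda$ evaluated at $\Phi^{-1}(x)$. By (\ref{eq:lambda}), the pair is admissible.

The bound (\ref{eq:rank}) is clear near $\{z=0\}$. Elsewhere it follows from $\nabla f\perp\nabla y$ and $|\nabla f|\geq c\eps^{2D}$, the latter being given by $Tf$ for $\rho\leq d_1$ and by $\partial_\tau f$ for $\rho\geq d_1$. Finally $\hat u=(1+\eps^{2D})e^{iy}$ on $\{w=0\}$, which gives the last assertion.
\end{proof}

It remains to make the coefficient scalar.

\begin{thm}\label{thm:scalar}
Let $(A,u)$ be the pair of Theorem \ref{thm:matrix}. On a smaller punctured ball there is an admissible pair $(\sigma I,\tilde u)$, with $\sigma$ a scalar function, such that
\[
|\tilde u-u|\leq\tfrac12,\qquad|\nabla\sigma|+|\nabla^2\tilde u|\leq|x|^{-C}.
\]
\end{thm}

Let us first deduce (\ref{eq:main}) from this theorem. On a small ball $B$ define $p(0)=p_0$ and
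\[
p(x)=2+\frac{\log\sigma(x)}{\log|\nabla\tilde u(x)|},\qquad\text{so that}\qquad|\nabla\tilde u|^{p(x)-2}=\sigma .
\]
Admissibility gives $|p(x)-p_0|\leq C/\log(1/|x|)$. We also have $|\nabla p|\leq|x|^{-C_1}$ for some $C_1\geq1$. Let $|x'|\leq|x|$ and $d=|x-x'|$. If $d\leq|x|^{2C_1}$, the second bound gives $|p(x)-p(x')|\leq C\sqrt d$. Otherwise the first gives $|p(x)-p(x')|\leq C/\log(1/d)$. Thus (\ref{eq:log}) holds.

Since $|\nabla\tilde u|^{p(x)}\leq C|x|^{-p_0}$ and $p_0<n$, the energy is finite. Since $\sigma|\nabla\tilde u|\leq C|x|^{1-p_0}$, cutting off a test function on $\{|x|<\delta\}$ causes an error $O(\delta^{n-p_0})$. So $\tilde u$ is a weak solution of (\ref{eq:system}) in all of $B$. The oscillation of $\tilde u^1$ on every small sphere about the origin is at least $1$, and (\ref{eq:main}) follows.

The same argument applies to two related energies. Defining $p$ instead by $p|\nabla\tilde u|^{p-2}=\sigma$ makes $\tilde u$ a minimizer of $\int|\nabla u|^{p(x)}dx$. It is also a minimizer of
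\[
\int|\nabla u|^{p_0}\bigl(1+a(x)\log(e+|\nabla u|)\bigr)dx
\]
for a log-H\"older function $a\geq0$, found by equating the coefficient of the Euler--Lagrange system to a large multiple of $\sigma$. Scalar minimizers of this last energy are H\"older continuous \cite{BCM}.

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
We describe two operations on solutions and then iterate them. Constants $C$ may depend on the original pair $(A,u)$.

\emph{Step 1: lamination.} Let $A'$ be smooth and positive definite on $B^*$, and let $u'$ solve $\dv(A'\nabla u')=0$ with $|u'|\leq3$. Let $r$ be small, and suppose that
\[
(A')^{-1}=E^{-1}+\phi^2\,e\otimes e .
\]
Here $E$ is positive definite, $e$ is a constant unit vector, and $\phi$ is smooth with compact support in the interior of $B^*\cap\{|x|\geq r\}$. Put $b=Ee\cdot e$, and assume that $\phi^2b$ and the ratio of the eigenvalues of $E$ are at most $C$. Let $K\geq1/r$ bound $|E^{-1}|$ and the $C^6$ norms of $E$ and $\phi$ on $\{|x|\geq r/32\}$, and let it bound $1/|\nabla u'|$ on $\supp\phi$. Define
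\[
\varrho(x,s)=1+\phi^2b+\phi\sqrt{2b+\phi^2b^2}\,\cos s,\qquad A''(x)=\frac{E(x)}{\varrho(x,k\,e\cdot x)} .
\]
Thus $\varrho\approx1$, and $A''=A'$ outside $\supp\phi$. We claim that for $k\geq K^C$ there is a solution of $\dv(A''\nabla u'')=0$ on $B^*$ such that
\begin{equation}\label{eq:lam}
\begin{aligned}
|u''-u'|&\leq K^C/k&&\text{on }B^*,\\
|\nabla u''|&\approx|\nabla u'|&&\text{on }\supp\phi,\\
|\nabla u''-\nabla u'|&\leq K^C/k&&\text{on }\{|x|\geq r/16\}\setminus\supp\phi .
\end{aligned}
\end{equation}

Write $\langle\cdot\rangle$ for the mean in $s$. Then $\langle\varrho\rangle=1+\phi^2b$ and $\langle1/\varrho\rangle=1$. On functions of $(x,s)$ evaluated at $s=k\,e\cdot x$, the operator $\dv(A''\nabla\,\cdot\,)$ acts as $k^2L_0+kL_1+L_2$, where
\begin{gather*}
L_0v=\partial_s(\varrho^{-1}b\,\partial_sv),\qquad L_2v=\dv_x(\varrho^{-1}E\nabla_xv),\\
L_1v=\partial_s(\varrho^{-1}Ee\cdot\nabla_xv)+\dv_x(\varrho^{-1}Ee\,\partial_sv).
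\end{gather*}
We find $u_1,u_2,u_3$, periodic and of mean zero in $s$, from
\[
L_0u_1=-L_1u',\qquad L_0u_2=-L_1u_1-L_2u',\qquad L_0u_3=-L_1u_2-L_2u_1 .
\]
The first equation gives $\partial_su_1=(\varrho/\langle\varrho\rangle-1)\,(Ee\cdot\nabla u')/b$. Consequently
\[
\bigl\langle\varrho^{-1}E(\nabla u'+e\,\partial_su_1)\bigr\rangle=E\nabla u'-\frac{\phi^2}{1+\phi^2b}\,(Ee\cdot\nabla u')\,Ee=A'\nabla u' ,
\]
so the right side of the second equation has mean zero. Since $\varrho$ is even in $s$, the function $u_1$ is odd and $u_2$ is even. The right side of the third equation is then odd, and it too has mean zero. All three correctors vanish outside $\supp\phi$.

Let $U=u'+k^{-1}u_1+k^{-2}u_2+k^{-3}u_3$ and $R=\dv(A''\nabla U)$. By the Schauder estimates for $u'$,
\[
|R|\leq K^Ck^{-2},\qquad|U-u'|+|\nabla U-\nabla u'-e\,\partial_su_1|\leq K^Ck^{-1},
\]
and $R$ vanishes outside $\supp\phi$. Split $\nabla u'$ into a multiple of $e$ and a part that is $E$-orthogonal to $e$. Adding $e\,\partial_su_1$ multiplies the first part by $\varrho/\langle\varrho\rangle$. Hence $|\nabla U|\approx|\nabla u'|$ on $\supp\phi$. It follows that
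\[
\dv(A''\nabla|U|^2)=2A''\nabla U\cdot\nabla U+2U\cdot R
\]
is nonnegative everywhere and at least $K^{-C}$ on $\supp\phi$.

Now solve $\dv(A''\nabla v)=-R$ on $B^*\cap\{|x|\geq\delta\}$ with zero boundary values. Comparison with a multiple of the positive supersolution $25-|U|^2$ gives $|v|\leq K^Ck^{-2}$, uniformly in $\delta$. Let $\delta\to0$ along a subsequence. Interior and boundary gradient estimates on balls of radius $K^{-C}k^{-1}$ give $|\nabla v|\leq K^Ck^{-1}$ for $|x|\geq r/16$. Thus $u''=U+v$ satisfies (\ref{eq:lam}).

\emph{Step 2: restoring the original pair near the origin.} Step 1 does not control $\nabla u''$ near the origin, so we remove the perturbation there. Suppose that $u'$ solves the original equation $\dv(A\nabla u')=0$ for $0<|x|<r$, and that $|u'-u|\leq r^M$ with $M$ large. Let $O=\{r/16<|x|<r/2\}$. Put $\bar u=u+\chi(u'-u)$, where $\chi$ is a radial cutoff rising from $0$ to $1$ between $|x|=r/8$ and $|x|=r/4$. We claim that there is a symmetric matrix field $Y$, compactly supported in $O$, such that
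\begin{equation}\label{eq:absorb}
\dv\bigl((A+Y)\nabla\bar u\bigr)=0,\qquad\|Y\|_{C^6}+\|\bar u-u\|_{C^6(O)}\leq r^{M-C}.
\end{equation}

For any bounded solution $v$ of the original equation near the origin, the fields
\[
A\nabla v^1,\qquad A\nabla v^2,\qquad v^1A\nabla v^2-v^2A\nabla v^1
\]
are divergence free. By Caccioppoli's inequality on $\{|x|\approx\delta\}$ and the bound $|A|\leq C|x|^{2-p_0}$, their fluxes through spheres about the origin are $O(\delta^{n-p_0})$ for every small $\delta$. So these fluxes vanish. Applying this to $u$ and $u'$, we see that $R=\dv(A\nabla\bar u)$, which has compact support in $O$, satisfies
\[
\int R^1=\int R^2=\int(R^1\bar u^2-R^2\bar u^1)=0 .
\]
By the Schauder estimates, $\bar u-u$ and $R$ are at most $r^{M-C}$ in $C^{10}(O)$.

A smooth function with integral zero, supported in a fixed compact subset of an annulus, is the divergence of a field supported in a slightly larger compact subset, with bounds in each $C^l$. We use this, after scaling, to find $F^1,F^2$ with $\dv F^a=-R^a$. The function $F^1\cdot\nabla\bar u^2-F^2\cdot\nabla\bar u^1$ then has integral zero, so it equals $\dv Z$ for a field $Z$ compactly supported in $O$.

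By (\ref{eq:rank}) there are vector fields $H_1,H_2$ on $O$ with $H_a\cdot\nabla\bar u^b=\delta_{ab}$, bounded by $r^{-C}$ in $C^9$. Define the skew-symmetric matrices
\[
\Omega^1=Z\otimes H_2-H_2\otimes Z,\qquad\Omega^2=(Z\cdot\nabla\bar u^2)(H_1\otimes H_2-H_2\otimes H_1).
\]
They satisfy $\Omega^1\nabla\bar u^2-\Omega^2\nabla\bar u^1=Z$. Hence the fields with components $\bar F^a_j=F^a_j-\sum_i\partial_i\Omega^a_{ij}$ satisfy
\[
\dv\bar F^a=-R^a,\qquad\bar F^1\cdot\nabla\bar u^2=\bar F^2\cdot\nabla\bar u^1 .
\]
The second identity shows that
\[
Y=\sum_a(H_a\otimes\bar F^a+\bar F^a\otimes H_a)-\sum_{a,b}(\bar F^a\cdot\nabla\bar u^b)\,H_a\otimes H_b
\]
is symmetric. Since $Y\nabla\bar u^a=\bar F^a$, this proves (\ref{eq:absorb}).

\emph{Step 3: iteration.} Let $K_0$ bound the ratio of the eigenvalues of $A$. Nash's decomposition \cite{Na} states that, on a compact set of positive definite matrices, every matrix is a combination of finitely many fixed matrices $e_l\otimes e_l$, with $|e_l|=1$, whose coefficients are squares of smooth functions of the matrix. By homogeneity, every positive definite $P$ with eigenvalue ratio at most $2K_0$ can therefore be written as
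\begin{equation}\label{eq:nash}
P=\frac{\tr P}{4nK_0}\,I+\sum_{l=1}^L\gamma_l(P)^2\,e_l\otimes e_l ,
\end{equation}
with $\gamma_l$ smooth and homogeneous of degree $1/2$.

Let $r_{i+1}=r_i^{\,Q}$, where $Q\geq2$ is chosen below and $r_0$ is then taken small. Starting from $(A_0,u_0)=(A,u)$, we construct smooth solutions of $\dv(A_i\nabla u_i)=0$ on $B^*$ such that:
\begin{enumerate}
\item $(A_i,u_i)=(A,u)$ for $|x|\leq r_i/16$;
\item $A_i$ is scalar for $2r_i<|x|<2r_0$, and its eigenvalue ratio is at most $2K_0$ everywhere;
\item $\|A_i\|_{C^6}\leq r_i^{-Q}$ on $\{|x|\geq r_i/16\}$;
\item $|u_i-u|\leq1/2$, $A_i\approx A$ and $|\nabla u_i|\approx|\nabla u|$, uniformly in $i$.
\end{enumerate}

Given $(A_i,u_i)$, put $r=r_{i+1}$. Let $\chi$ be a radial cutoff, supported in $\{r<|x|<4r_i\}$ and equal to $1$ for $2r\leq|x|\leq2r_i$. With $P=A_i^{-1}$, set
\[
P_l=P-\chi^2\sum_{j\leq l}\gamma_j(P)^2\,e_j\otimes e_j,\qquad0\leq l\leq L .
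\]
By (\ref{eq:nash}), all the $P_l$ are comparable to $P$, and
\[
P_L=(1-\chi^2)P+\chi^2\frac{\tr P}{4nK_0}\,I .
\]
We apply Step 1 $L$ times. Before the $l$-th application the coefficient is $(\pi P_{l-1})^{-1}$, where the scalar $\pi\approx1$ is the product of the earlier factors $\varrho$. We take
\[
E=(\pi P_l)^{-1},\qquad e=e_l,\qquad\phi=\sqrt\pi\,\chi\,\gamma_l(P).
\]
The final coefficient is a scalar multiple of $P_L^{-1}$. It is scalar wherever $\chi=1$ or $A_i$ was scalar, and its eigenvalue ratio is no larger than that of $A_i$.

Here the rapid decrease of the radii is essential. Since $r_i^{-Q}=1/r$, properties 1, 3 and 4 and the tameness of $A$ allow us to take $K=r^{-C}$ in the first application, with $C$ \emph{independent of $Q$ and $i$}. Fix $M$ so large that (\ref{eq:absorb}) changes $A$ and $\nabla u$ by relative errors of at most $r$. We can then choose the frequencies to be $r^{-M_1},\dots,r^{-M_L}$, with $M_1\ll\dots\ll M_L$ independent of $Q$ and $i$, so that the errors $K^C/k$ in (\ref{eq:lam}) add up to at most $r^M$.

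The coefficient is still $A$ for $|x|\leq r$, so Step 2 applies. It yields a pair $(A_{i+1},u_{i+1})$ with properties 1 and 2, and with $\|A_{i+1}\|_{C^6}\leq r^{-C_2}$ on $\{|x|\geq r/16\}$. The exponent $C_2$ is independent of $Q$ and $i$. We choose $Q\geq C_2$, large enough also for property 3 to hold when $i=0$. Then property 3 holds for every $i$.

For property 4, note that each point lies in the support of at most two of the cutoffs $\chi$. So it is affected by at most $2L$ laminations, each of which changes the coefficient and the length of the gradient by a bounded factor. All other changes made in passing from $i$ to $i+1$ are relative errors $O(r_{i+1})$, and $|u_{i+1}-u_i|\leq r_{i+1}$. These errors have a small sum, and the induction is complete.

On compact subsets of $B^*$ the $A_i$ are eventually independent of $i$, and the $u_i$ converge uniformly, hence smoothly. For $0<|x|\leq r_0$ the limit is an admissible pair $(\sigma I,\tilde u)$ with $|\tilde u-u|\leq1/2$. If $4r_{i+1}\leq|x|\leq4r_i$, the limiting coefficient is $A_{i+1}$, whose derivatives up to order six are at most
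\[
r_{i+1}^{-Q}=r_i^{-Q^2}\leq(|x|/4)^{-Q^2}.
\]
This gives the bound for $\nabla\sigma$, and the Schauder estimates give the bound for $\nabla^2\tilde u$.
\end{proof}

\end{document}
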